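\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\F{{\cal F}}
\def\cL{{\cal L}}
\def\cN{{\cal N}}
\def\p{\partial}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\tr{{\rm tr}\,}
\def\pf{\noindent{\bf Proof} }
\def\qed{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\centerline{\Large\bf Classification of the deformations of}
\bigskip
\centerline{\Large\bf dispersionless Jordan KdV hierarchies}
\vspace{.4in}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\begin{quote}\small
Arbitrary Hamiltonian perturbations of even order of the multicomponent dispersionless KdV system are considered, the underlying algebra being simple and of dimension greater than one. The quartic conservation law survives such a perturbation if and only if the algebra is Jordan and the perturbation is canonically equivalent to a member of a family labelled by one polynomial. Every member of the family has a complete commuting hierarchy. No symmetry or non-degeneracy of the dispersion is assumed. In particular, the Jordan KdV equation is the only non-trivial Galilean invariant deformation, in contrast with the scalar case.
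\end{quote}

\section{Introduction}

Let $\F$ be a finite dimensional complex algebra with product $\circ$, and let $U$ be an $\F$-valued field obeying
\begin{equation}
U_t=\p(U^2)\,,\qquad \p=d/dx\,. \label{hopf}
\end{equation}
The standing hypotheses are:
\begin{itemize}
\item $\F$ is commutative and has a unity $e$;
\item $\F$ has a non-degenerate symmetric form with $\langle a\circ b,c\rangle=\langle a,b\circ c\rangle$;
\item $\F$ is simple and $\dim\F>1$.
\end{itemize}
A density is a polynomial in the components of $U,U_x,U_{xx},\ldots$. It has bidegree $(M,d)$ if it is homogeneous of degree $M$ in these variables and each term carries $d$ derivatives. The functionals of differential degree $d$ form a space $\cL_d$. For $d\ge1$, a non-zero homogeneous functional has $M\ge2$. Write $\delta F$ for the variational derivative and
\[
\{F,G\}=X_GF=\int\langle\delta F,\p\,\delta G\rangle\,dx\,,\qquad
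H^{(n)}=\frac1n\int\langle U,U^{n-1}\rangle\,dx\,,
\]
where $U^n=U\circ U^{n-1}$. The Hamiltonian of (\ref{hopf}) is $H^{(3)}$.

Strachan [St2] showed that $H^{(4)}$ is conserved by (\ref{hopf}) exactly when $\F$ is Jordan. In that case all the $H^{(n)}$ are conserved, and they survive the addition of the particular term $\eps U_{xxx}$. Here the added terms will be arbitrary.

A {\sl deformation} of $H^{(n)}$ is a formal series $H^{(n)}+\sum_{k\ge1}\eps^kF_k$ with $F_k\in\cL_{2k}$. Two deformations are {\sl equivalent} if they are related by a canonical transformation $\exp\sum_{k\ge1}\eps^kX_{K_k}$ with $K_k\in\cL_{2k-1}$.

\begin{theorem}\label{main}
For a deformation $H$ of $H^{(3)}$ the following are equivalent:
\begin{itemize}
\item[(a)] some deformation of $H^{(4)}$ commutes with $H$;
\item[(b)] $H$ belongs to a commuting family of deformations of all the $H^{(n)}$, $n\ge3$;
\item[(c)] $\F$ is Jordan and $H$ is equivalent to one of the Hamiltonians $H_c$, $c\in{\mathbb C}[\la]$, of Proposition~\ref{exist}.
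\end{itemize}
For Jordan $\F$ every polynomial $c$ occurs, and it is a complete invariant. It is read off from the linearization of the flow of $H$ at $U=\la e$, which is
\[
V_t=2\la V_x+\eps\,c(\la)V_{xxx}+O(\eps^2)\,.
\]
\end{theorem}

Two consequences are immediate. If (a) holds and $c=0$, then $H$ is equivalent to $H^{(3)}$, so no non-trivial deformation can begin at a higher order. If (a) holds and the flow is Galilean invariant, then $c$ is constant and the flow is equivalent to the Jordan KdV equation
\begin{equation}
U_t=\p(U^2)+\eps c\,U_{xxx}\,. \label{kdv}
\end{equation}

The second variation of $F$ at a constant state has the form $\frac12\int\langle V,\sigma_FV\rangle\,dx$, where $\sigma_F$ is an operator with constant coefficients. Expanding the bracket gives
\begin{equation}
\sigma_{\{F,G\}}=\p\,[\sigma_F,\sigma_G]\,. \label{comm}
\end{equation}
The value $\sigma_F(\la,\p)$ at the state $\la e$ will be called the {\sl symbol} of $F$. By (\ref{comm}), a symbol which is a scalar multiple of the identity is unchanged by canonical transformations. The facts about Jordan algebras that are needed, (A1)--(A5), are collected in the appendix.

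\section{Infinitesimal deformations and Jordan algebras}

Let $\F$ be Jordan. Normalize $\langle e,e\rangle=1$, and put $\tr U=\langle e,U\rangle$, $m=\tr U$ and $\Pi U=me$. Let $X$ and $\tilde X$ be the derivations along $U_t=\p(U^2)$ and $U_t=\p(U^3)$.

Suppose two commuting pairs of deformations of $(H^{(3)},H^{(4)})$ agree below order $\eps^k$. The difference $(\phi,\psi)$ of their $\eps^k$ terms satisfies
\begin{equation}
X\psi=\tilde X\phi\,. \label{cocycle}
\end{equation}
Call $\phi\in\cL_d$ a {\sl cocycle} if such a $\psi\in\cL_d$ exists, and a {\sl coboundary} if $\phi=XK$. A coboundary is a cocycle with zero symbol, and a canonical transformation removes it.

\begin{prop}\label{coh}
Let $d\ge2$ be even and let $\phi\in\cL_d$ be a cocycle.
\begin{itemize}
\item[(i)] $\sigma_\phi=(c(\la)+\gamma(\la)\Pi)\,\p^d$, and $c=0$ unless $d=2$.
\item[(ii)] If $\sigma_\phi=0$ then $\phi$ is a coboundary.
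\end{itemize}
\end{prop}

\noindent{\bf Example} For $C=\p^2$ and for $C=\Pi\p^d$, equation (\ref{cocycle}) is solved by
\begin{equation}
\phi=\tfrac12\int\langle U,CU\rangle\,dx\,,\qquad
\psi=\tfrac34\int\langle U^2,CU\rangle\,dx\,. \label{pair}
\end{equation}
After integration by parts, both sides equal $3\int\langle U\circ U_x,U\circ U_{xx}\rangle dx$ in the first case and $\int(\p\,\tr U^3)\,\p^dm\,dx$ in the second. Cocycles with $\gamma\ne0$ therefore exist in every even degree. They will be excluded by an obstruction at a later order.

\medskip
The rest of this section proves Proposition~\ref{coh}.

\subsection{A Normal Form}

Let $\p_e$ and $S$ differentiate a density in the direction $e$, with respect to $U$ and $U_x$ respectively. Evaluation on the generators gives, in bidegree $(M,d)$,
\begin{gather*}
[\p_e,\p]=0\,,\qquad [S,\p]=\p_e\,,\\
[\p_e,X]=2\p\,,\qquad[\p_e,\tilde X]=3X\,,\qquad [S,X]=2(M+d)\,.
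\end{gather*}
Let $\ell$ be linear in the undifferentiated fields with $\p_e\ell=2$, for instance $\ell=2m$. Put $Y\rho=X\rho-\p(\ell\rho)$. Then $Y$ commutes with $\p_e$, and $[S,Y]=2(M+d-1)$ on $\ker\p_e$. The operator $S$ lowers both degrees by one. So if $K$ has bidegree $(M,d)$ and $\p_eK=S^{j+1}K=0$, then
\begin{equation}
S^{j+1}YK=2(j+1)(M+d-1-j)\,S^jK\,. \label{sl2}
\end{equation}
The largest $j$ with $S^jK\neq0$ is at most $d$. Hence
\begin{equation}
M\ge2\,,\quad \p_eK=0\,,\quad SYK=0\quad\Longrightarrow\quad K=0\,. \label{kill}
\end{equation}
Only the commutation relations have been used, so (\ref{kill}) also holds in the localized and quotient spaces below.

\begin{lemma}\label{nf}
(i) $X$ is injective on $\cL_d$ for $d\ge1$. Hence a series with no derivative-free term vanishes if it commutes with a deformation of $H^{(3)}$.

(ii) Let $\phi$ have bidegree $(M,d)$ with $M\ge3$ and $\p_e\phi=0$. After subtraction of a coboundary, $\phi$ has a density annihilated by both $\p_e$ and $S$.
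\end{lemma}

\pf Let ${\cal A}$ be the kernel of $\p_e$ on densities. Since $\p_e$ is surjective on densities, a functional killed by $\p_e$ has a density in ${\cal A}$. For $M\ge2$, a total derivative in ${\cal A}$ lies in $\p{\cal A}$. These functionals therefore form the space ${\cal A}/\p{\cal A}$, on which $S$ acts and $Y$ induces $X$.

(i) Suppose $XK=0$ with $K\neq0$ homogeneous. The last non-zero $\p_e^iK$ is also killed by $X$, which contradicts (\ref{kill}). For the second statement, consider the term of least differential degree.

(ii) Let $\rho\in{\cal A}$ be a density of $\phi$ with $S^j\rho\ne0=S^{j+1}\rho$ and $j\ge1$. Put $K=m_x^{j-1}S^j\rho$. By (\ref{sl2}), $S^jYK=2\,j!\,(M+d-2-j)S^j\rho$. The coefficient is non-zero because $j\le d$. Subtracting a multiple of $YK$ therefore lowers $j$. \qed

\subsection{Transported Fields}

Fix a frame $e_1,\ldots,e_r$, with Peirce spaces $\F_{ij}$. On diagonal fields $U=\sum\la_ie_i$ the two flows are $\la_{i,t}=\p\la_i^2$ and $\la_{i,t}=\p\la_i^3$. A component $v$ along $\F_{ij}$ of the linearized field satisfies $v_t=\p(\omega v)$ and $v_t=\p(\tilde\omega v)$ respectively, where
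\[
\omega=\la_i+\la_j\,,\qquad\tilde\omega=\la_i^2+\la_i\la_j+\la_j^2\,.
\]
Such a field is said to have type $(ij)$. Write $\p_i=\p/\p\la_i$. In these variables $\p_e=\sum\p_i$ and $S=\sum\p/\p\la_{i,x}$.

Let $R$ be ${\mathbb C}[\la_1,\ldots,\la_r]$ with all non-zero linear forms in the differences $\la_i-\la_j$ inverted. Take fields $v_1,\ldots,v_n$ of given types. Let $\cN$ be the space of functionals linear in each $v_a$, with coefficients polynomial over $R$ in the derivatives of the $\la_i$. The degree $M$ counts both the $\la$'s and the $v$'s.

Each element of $\cN$ has a unique density in which $v_n$ is not differentiated. It is thus a polynomial $P(k_1,\ldots,k_{n-1})$, where $k_a$ stands for $\p$ acting on $v_a$. Its degree in $k$ is called its {\sl order}. The integration by parts involved preserves $\ker\p_e\cap\ker S$. The first flow acts on $P$ by the operator $Y$ with $\ell=\omega_n$, and
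\begin{gather*}
Y=\Omega+T+(\mbox{terms lowering the order})\,,\\
\Omega=\sum_{a<n}(\omega_a-\omega_n)k_a\,,\qquad
T=D+\sum_{a<n}(\p\omega_a)\frac{\p}{\p k_a}k_a\,,\qquad D=X-\omega_n\p\,.
\end{gather*}
Here $D$ acts on the coefficients. A tilde denotes the same objects for the second flow. One has $[Y,\tilde Y]=0$, and the case $n=1$ gives $[D,\tilde D]=0$.

If the types are not all equal, then $\Omega\neq0$ and $Y$ is injective.

If all types are $(12)$, then $\Omega=\tilde\Omega=0$. Put $\Delta=\la_1-\la_2$ and $\nu_i=2\la_i-\la_1-\la_2$. Since $D\Delta=(\p\omega)\Delta$, a part $B$ homogeneous of order $p$ satisfies
\begin{equation}
\Delta^{p+n-1}\,TB=DQ\,,\qquad Q=\Delta^{p+n-1}B\,, \label{Q}
\end{equation}
and likewise with tildes. The coefficients of $Q$ have bidegree $(M+p-1,d-p)$. As $D\la_i=\nu_i\la_{i,x}$ and $\nu_i$ is a unit of $R$, the $D^s\la_i$ may be used as jet coordinates. In them $D$ is the total derivative in a new variable $t$, and its kernel consists of the constants. So $T$ and $Y$ are injective unless $M+d=1$.

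\begin{lemma}\label{elem}
(i) Let $R'$ be an integral domain over ${\mathbb C}$, and let $Z$ be a derivation of $R'[y_1,y_2,\ldots]$ preserving $R'$. Suppose that, for some non-zero $a\in R'$,
\[
Zy_1=ay_1^2\,,\qquad Zy_s-(s+1)a\,y_1y_s\in R'[y_1,\ldots,y_{s-1}]\quad(s\ge2)\,.
\]
Then $\ker Z\subset R'$.

(ii) Let $\la_{i,\tau}=V_i(\la)\la_{i,t}$, where the $V_i$ are distinct rational functions with $\p_iV_i\ne0$. Let $Q$ be a conserved density, rational in $\la$, polynomial in the derivatives and of positive differential degree. Then the variational derivative of $Q$ is zero.
\end{lemma}

\pf (i) Order monomials lexicographically, with larger $s$ taking precedence. Let $b\prod y_s^{n_s}$ be the leading term of $E$. The coefficient of $y_1\prod y_s^{n_s}$ in $ZE$ is $ab\,(n_1+\sum_{s\ge2}(s+1)n_s)$. This vanishes only if all $n_s=0$.

(ii) Suppose not, and expand $\int Q\,dt$ about a generic constant state $\la^0$. The lowest non-zero term is at least quadratic, and it is conserved by the linearized flow. Its component in the fields $i_1,\ldots,i_N$ is a polynomial on the hyperplane $\sum k_a=0$, and is annihilated by $\sum V_{i_a}(\la^0)k_a$. So only components with all indices equal can be non-zero.

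For such an index $i$, set $\la_l=\la_l^0$ for $l\ne i$. This gives a conserved density of a scalar equation $\la_\tau=V(\la)\la_t$ with $V'\ne0$. Its variational derivative $E$ is non-zero and has positive differential degree. But $(\p_\tau-V\p_t)E=0$, which contradicts (i) with $a=V'$. \qed

\begin{prop}\label{key}
Let $P\in\cN$ have bidegree $(M,d)$ with $M\ge3$ and $d\ge2$. Suppose that $\p_eP=SP=0$ and $\tilde YP\in Y\cN$. Then $P=0$ in each of the following cases:
\begin{itemize}
\item[(I)] all types are off-diagonal and they are not all equal;
\item[(II)] $n=2$ and the types are $(11)$ and $(22)$;
\item[(III)] all types are $(12)$, and $\Delta^n$ times the part of $P$ of order $d$ is polynomial in $\la$.
\end{itemize}
\end{prop}

\pf {\sl Cases (I) and (II).} Number the fields so that $v_1$ and $v_n$ have different types. The coefficient of $k_1$ in $\Omega$ is then a unit. Dividing by $\Omega$ from the top order downwards gives $P=YK+P'$, with $P'$ homogeneous and free of $k_1$. It suffices to prove $P'=0$. For then $\p_eK=0$ by injectivity of $Y$, and $K=0$ by (\ref{kill}).

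Suppose $P'$ has a non-zero top part $B$, of order $p$. We have $\tilde YP'=YP''$ for some $P''$, necessarily of order at most $p$. The terms of order $p+1$ show that $\Omega$ divides $\tilde\Omega B$. Hence $\tilde\Omega=\mu\Omega$ with $\mu\in R$, and the part of $P''$ of order $p$ is $\mu B$. The terms of order $p$ show that $\Omega$ divides $\tilde TB-T(\mu B)$. This expression is free of $k_1$, so
\begin{equation}
ZB+\sum_{a<n}(\p\tilde\omega_a-\mu\,\p\omega_a)\frac{\p(k_aB)}{\p k_a}-(D\mu)B=0\,,\qquad Z=\tilde D-\mu D\,. \label{transport}
\end{equation}
Put $\kappa=\tilde\omega_n-\mu\omega_n$ and $q(z)=z^3-\mu z^2-\kappa z$. Then $Z\,\p^s\la_i=\p^{s+1}q(\la_i)$, where $\mu$ and $\kappa$ are held fixed during the differentiation. The relation $\tilde\Omega=\mu\Omega$ says that $\tilde\omega_a-\mu\omega_a=\kappa$ for all $a$.

Whenever $q'(\la_i)\neq0$, $B$ contains no derivative of $\la_i$. Indeed, if $\p^s\la_i$ with $s\ge1$ were the highest one, the coefficient of $\p^{s+1}\la_i$ in (\ref{transport}) would be non-zero.

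In case (II), $p=0$, $\mu=\frac32(\la_1+\la_2)$ and $q'(z)=3(z-\la_1)(z-\la_2)$. Both $\p\tilde\omega_1-\mu\p\omega_1$ and $D\mu$ equal $3(\la_1-\la_2)\la_{1,x}$, so $ZB=0$. Lemma~\ref{elem}(i), with $a=q''(\la_i)$, removes the derivatives of $\la_1$ and of $\la_2$. The preceding remark removes the others. This contradicts $d\ge2$.

In case (I), $q(\la_i)=q(\la_j)$ for each type $(ij)$ that occurs. Here $q'(\la_i)\neq0$ for every $i$. This is clear if $i$ occurs in neither the type of $v_1$ nor that of $v_n$, since $q$ is then independent of $\la_i$. If $(ij)$ is one of these two types and $q'(\la_i)=0$, then $q(z)-q(\la_i)=(z-\la_i)^2(z-\la_j)$. This cubic cannot take equal values on a different pair of the independent variables $\la_l$.

Thus $B$ contains no derivatives. So $p=d$, and $B$ has degree $M-n$ in $\la$. Equation (\ref{transport}) is now linear in the $\la_{i,x}$, and for $v_a$ of type $(ij)$
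\begin{equation}
\p\tilde\omega_a-\mu\,\p\omega_a=\frac{q'(\la_i)\la_{i,x}-q'(\la_j)\la_{j,x}}{\la_i-\la_j}\,. \label{dd}
\end{equation}
Substitute $\la_{i,x}=\la_i/q'(\la_i)$. The first term of (\ref{transport}) becomes $(M-n)B$, and the sum becomes $(d+n-1)B$. To find $D\mu$, apply $D$ to $\tilde\omega_1-\tilde\omega_n=\mu(\omega_1-\omega_n)$. Use (\ref{dd}) with $\la_{i,x}$ replaced by $D\la_i=\la_i(2\la_i-\omega_n)/q'(\la_i)$. The result is
\[
(\omega_1-\omega_n)D\mu=(2\omega_1-\omega_n)-(2\omega_n-\omega_n)\,,
\]
so $D\mu=2$. Therefore $(M+d-3)B=0$, a contradiction.

{\sl Case (III).} Let $B\neq0$ be the top part of $P$, of order $p$, and write $\tilde YP=YP''$. By injectivity of $T$, the order of $P''$ is at most $p$. By (\ref{Q}), $\tilde DQ=D\tilde Q$ for some $\tilde Q$. Each coefficient of $Q$ is thus a conserved density of the system
\[
\tilde D\la_i=V_i\,D\la_i\,,\qquad V_i=(3\la_i^2-\tilde\omega)/\nu_i\,.
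\]
Here $V_1=2\la_1+\la_2$ and $V_2=\la_1+2\la_2$, while for $l\ge3$ the function $V_l$ has a pole along $\nu_l=0$. The hypotheses of Lemma~\ref{elem}(ii) therefore hold.

If $p<d$, that lemma gives $Q=DW$, with $W$ defined over $R$. (When $d-p=1$ one integrates a closed one-form of degree $M+p-2\neq0$ by Euler's formula.) Hence $B=TK$, with $K$ of bidegree $(M-1,d-1)$. Since $M+d\ge5$, injectivity of $T$ gives $\p_eK=0$. Now apply (\ref{kill}) to the elements of order at most $p$, modulo those of lower order. It gives $K=0$, a contradiction.

If $p=d$, then $Q$ is a polynomial in $\la$ divisible by $\Delta^{d-1}$, and $\p_i\tilde Q=V_i\p_iQ$. For $l\ge3$ one has $\p_1V_l=(V_l-V_1)/\nu_l$. Compatibility of the equations with indices $1$ and $l$ then reads $\p_1(\p_lQ/\nu_l)=0$. Since $\p_lQ$ vanishes at $\la_1=\la_2$, it vanishes identically. As $\p_eQ=0$, each coefficient of $Q$ is a multiple of $\Delta^N$, where $N=M+d-1\ge4$. Compatibility for the indices $1$ and $2$ reads
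\[
\Delta\,\p_1\p_2Q+\p_1Q-\p_2Q=0\,.
\]
This requires $N(3-N)=0$, which is again a contradiction. \qed

\subsection{Cocycles of Degree at Least Three}

\begin{prop}\label{vanish}
A cocycle $\phi$ of bidegree $(M,d)$ with $M\ge3$, $d\ge2$ and $\p_e\phi=0$ is a coboundary.
\end{prop}

\pf By Lemma~\ref{nf}(ii), assume that the density of $\phi$ is killed by $\p_e$ and $S$. It will be shown that $\phi=0$.

With the derivations $\Xi_\theta$ of (A3), substitute
\[
U=E\sum\la_ie_i\,,\qquad E=\exp\Xi_\theta\,,\qquad\theta\in\bigoplus_{i<j}\F_{ij}\,.
\]
By (A3), for each power $N$,
\[
E^{-1}d(U^N)=\sum_i d(\la_i^N)\,e_i+\sum_{i<j}(\la_i^N-\la_j^N)\,\varsigma_{ij}\,,
\]
where the one-forms $\varsigma_{ij}=d\theta_{ij}+O(\theta)\,d\theta$ depend on $\theta$ alone. So both flows lift to these variables. The $\la_i$ obey the diagonal equations exactly. To lowest order in $\theta$, the first flow is $\theta_{ij,t}=(\la_i+\la_j)\theta_{ij,x}$, and the second is similar. To this order the components of $(\la_i-\la_j)\theta_{ij}$ are fields of type $(ij)$. Since automorphisms fix $e$, the density is still killed by $\p_e$ and $S$.

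Expand $\phi=\sum\phi_n$ and $\psi=\sum\psi_n$ by degree in $\theta$. Equation (\ref{cocycle}) holds separately for $(\phi_0,\psi_0)$ and for the remainder. Suppose $n\ge1$ is least with $\phi_n\neq0$. Injectivity of $Y$ gives $\psi_{n'}=0$ for $1\le n'<n$, successively. Each polarized component of $\phi_n$ then satisfies the hypotheses of Proposition~\ref{key}, in case (I) or (III). The polynomiality in (III) holds because $\phi_n$ is polynomial in $\la$ when written in terms of $\theta$. Hence $\phi_n=0$ for all $n\ge1$. By analyticity, the value of $\phi$ on periodic fields is independent of $\theta(x)$.

The diagonal flows are decoupled. So the mixed second variation of $\phi_0$ in $\la_i$ and $\la_j$ satisfies the hypotheses of case (II), and vanishes. Thus $\phi_0=\sum\beta_i[\la_i]$. Constant values of $\theta$ interchange the $\la_i$, so all the $\beta_i$ equal one functional $\beta$.

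Take $a\in\F_{12}$ with $a^2=e_1+e_2$, and put $b=e_1-e_2$. Evaluate $\phi$ on
\[
U=\la(x)e+\rho(x)\big(b\cos2\vartheta(x)+a\sin2\vartheta(x)\big)\,.
\]
The value is independent of $\vartheta$. Let $\Phi$ be the second variation of $\phi$ at $\la(x)e$. The terms quadratic in both $\rho$ and $\vartheta$ give
\[
\int\rho\vartheta\,\Phi_{aa}(\rho\vartheta)\,dx=\int\rho\vartheta^2\,\Phi_{bb}(\rho)\,dx\,.
\]
Putting $\rho=1$ shows that the operator $\Phi_{aa}$ has order zero. The identity then gives $\Phi_{bb}=\Phi_{aa}$. But $\Phi_{bb}$ is twice the second variation of $\beta$. So $\delta\beta$ contains no derivatives, and $\beta=0$ because $d\ge2$. The fields $E\sum\la_ie_i$ fill a neighbourhood of a constant state with distinct eigenvalues. Hence $\phi=0$. \qed

\subsection{Quadratic Cocycles}

\begin{prop}\label{quad}
Let $\phi=\frac12\int\langle U,C\p^dU\rangle\,dx$ be a cocycle, with $C$ symmetric and $d\ge2$ even. Then $C=c+\gamma\Pi$, and $c=0$ unless $d=2$.
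\end{prop}

\pf One may take $\psi$ cubic. Its second variation at a general field is
\[
B(U)\p^d+B_1(U_x)\p^{d-1}+\cdots\,,
\]
with $B$ and $B_1$ linear and $B(U)$ symmetric. Applying $\p_e$ to (\ref{cocycle}) and using Lemma~\ref{nf}(i) gives $\p_e\psi=3\phi$. So $B(e)=3C$.

Let $L_U$ denote multiplication by $U$, and let $A=2L_U^2+L_{U^2}$ be the derivative of $U^3$. If $F$ has second variation $\Phi$, then $\tilde XF$ has second variation $\tilde X\Phi+\Phi\p A-A\p\Phi$, up to an operator of order zero. The same holds for $X$, with $2L_U$ in place of $A$. The coefficients of $\p^{d+1}$ and $\p^d$ in the second variation of (\ref{cocycle}) are therefore
\begin{gather}
2[B(U),L_U]=[C,A]\,, \label{top}\\
\begin{split}
B(U\circ U_x)+(d+1)B(U)L_{U_x}&-L_UB(U_x)\\
&+[B_1(U_x),L_U]=\tfrac12(d+1)\,CA_x\,.
\end{split}\label{next}
\end{gather}
Putting $U_x=e$ in (\ref{next}) gives
\[
B(U)=\tfrac32(CL_U+L_UC)+[\Gamma,L_U]
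\]
for a constant operator $\Gamma$. Since $B(U)$ is symmetric, $\Gamma$ may be taken skew.

Take $U$ diagonal. For a type $\alpha=(ij)$, write $\omega_\alpha=\la_i+\la_j$ and $\Delta_\alpha=\la_i-\la_j$. On $\F_\alpha$ one has $L_U=\omega_\alpha/2$ and $A=(3\omega_\alpha^2+\Delta_\alpha^2)/4$. Regard $C$ and $\Gamma$ as bilinear forms. On $\F_\alpha\times\F_\beta$, equation (\ref{top}) becomes
\[
2(\omega_\alpha-\omega_\beta)^2\,\Gamma=(\Delta_\beta^2-\Delta_\alpha^2)\,C\,.
\]
For $a\in\F_{12}$ and $l\ge3$ this gives
\begin{gather*}
\Gamma(e_1,e_2)=0\,,\qquad C(e_l,a)=0\,,\\
2\Gamma(e_i,a)=C(e_i,a)\quad(i=1,2)\,.
\end{gather*}
Let $a^2=e_1+e_2$ and $b=e_1-e_2$, so that $2\Gamma(b,a)=C(b,a)$. In the frame beginning with $\frac12(e_1+e_2\pm a)$, the element $b$ is off-diagonal. The same relations in that frame give $2\Gamma(a,b)=C(a,b)$ and $\Gamma(e_1+e_2,a)=0$. As $\Gamma$ is skew and $C$ is symmetric, $C(b,a)=C(e_1+e_2,a)=0$.

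Thus, in every frame, diagonal and off-diagonal elements are $C$-orthogonal. So $C(U,\Xi U)=0$ for every derivation $\Xi$ and a dense set of $U$. By (A4), $C=c+\gamma\Pi$.

Finally put $U=U_x=b$ in (\ref{next}), and take the block $\F_{12}\times\F_{12}$. There $L_b=0$, $B(b^2)=3c$ and $A_x=2$. Hence $3c=(d+1)c$. \qed

\noindent{\bf Proof of Proposition \ref{coh}} Assume that $\phi$ is homogeneous of degree $M$, so that $\sigma_\phi=\la^{M-2}C\p^d$. If $(\phi,\psi)$ solves (\ref{cocycle}), then so does $(\p_e\phi,\p_e\psi-3\phi)$. Also $\sigma_{\p_e\phi}=\p_\la\sigma_\phi$. Part (i) follows from Proposition~\ref{quad} applied to $\p_e^{M-2}\phi$.

Part (ii) is trivial for $M=2$. For $M\ge3$, induction gives $\p_e\phi=XK_1$. Choose a homogeneous $K$ with $\p_eK=K_1$, and apply Proposition~\ref{vanish} to $\phi-XK$. \qed

\section{Deformations to all orders}

\subsection{Construction of the Hierarchies}

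\begin{prop}\label{exist}
Let $\F$ be Jordan. For each polynomial $c$ there are commuting deformations of all the $H^{(n)}$ whose symbols are scalar, the deformation $H_c$ of $H^{(3)}$ having symbol $2\la+\eps c(\la)\p^2+O(\eps^2)$. For $c=0$ they are the $H^{(n)}$ themselves.
\end{prop}

\pf In the first two steps, densities may be formal power series in the undifferentiated field. Section~2 applies to them one degree at a time.

Label the Hamiltonians linearly by polynomials $f$, with $F_{\la^n}$ deforming $H^{(n+1)}$, and write $k$ for $\p$ in symbols. The families constructed in these two steps commute and have scalar symbols of the form
\begin{equation}
\sigma_f=f'(\la)+\tfrac12\eps\,c(\la)f''(\la)k^2+O(\eps^2)\,. \label{sym}
\end{equation}

{\sl Step 1: $c=c_0$ constant.} Take the conserved functionals of (\ref{kdv}), given by (A5). The bracket of two of them is conserved and has no derivative-free term, so it vanishes by Lemma~\ref{nf}(i). Similarly $\p_eF_{\la^n}=nF_{\la^{n-1}}$.

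By (\ref{comm}), the second variation of $F_f$ at the state $\la e+sa$ commutes with $L_a$ for $s\ne0$. Letting $s\to0$ and using (A2) shows that $\sigma_f$ is scalar. Homogeneity and the relation $\p_\la\sigma_{\la^n}=n\sigma_{\la^{n-1}}$ give (\ref{sym}).

{\sl Step 2: $c(0)=c_0\neq0$.} Take a family as above, and let $g=\la^{j+1}$ with $j\ge1$. Let $\rho_g$ be a density of $F_g$, and put ${\cal B}=\int x\rho_g\,dx$. Solve, in powers of $s$,
\begin{equation}
\frac{dF_f}{ds}=\{F_f,{\cal B}\}-F_{gf'}\,, \label{boost}
\end{equation}
where $\rho_g$ is updated together with $F_g$.

Suppose the family is known, and commutes, modulo $s^{i+1}$. To that order $X_{F_f}\rho_g=\p J$ for some density $J$, so $\{F_f,{\cal B}\}=\int J\,dx$ has no explicit dependence on $x$. Thus (\ref{boost}) defines the family modulo $s^{i+2}$. It commutes to this order, because the Jacobi identity gives
\[
\frac d{ds}\{F_f,F_h\}=\{\{F_f,F_h\},{\cal B}\}-\{F_{gf'},F_h\}-\{F_f,F_{gh'}\}\,.
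\]
The derivative-free part of $J$ is the trace of a primitive of $gf'$, evaluated at $U$. So the dispersionless limit is unchanged.

The coefficient of $s^i\eps^l$ in $F_{\la^n}$ has degree at least $n+1-l+ij$ in $U$, by induction. Hence $s$ may be given any complex value, and such flows may be composed for $j=1,2,\ldots$.

At $\la e$, the second variation of ${\cal B}$ is $x\sigma_g+\frac12\p_k\sigma_g+N$, where $N$ is self-adjoint with constant coefficients. The quadratic part of $\{F_f,{\cal B}\}$ is therefore
\[
\tfrac12\int\langle V,g\,(\p_\la\sigma_f)V\rangle\,dx+\int\langle\sigma_fV,\p(x\sigma_g+\tfrac12\p_k\sigma_g+N)V\rangle\,dx\,.
\]
If $\sigma_f$ and $\sigma_g$ are scalar, then $N$ drops out by skew-symmetry. Integration by parts gives
\[
\frac{d\sigma_f}{ds}=g\,\p_\la\sigma_f+\sigma_g\,\p_k(k\sigma_f)-\sigma_{gf'}\,.
\]
So the symbols remain scalar and of the form (\ref{sym}), with $dc/ds=(gc)'$. The flow changes $c$ by $s(j+1)c_0\la^j+O(\la^{j+1})$. Starting from Step~1, every $c$ with $c(0)=c_0\neq0$ is obtained, one coefficient at a time.

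{\sl Step 3: polynomial densities and arbitrary $c$.} Fix a bound on the degree of $c$, and treat its coefficients as parameters. Suppose that polynomial terms of orders $\eps^i$, $i<l$, have been found. They are to commute modulo $\eps^l$, have scalar symbols, and be homogeneous polynomials of degree $i$ in the parameters.

At order $\eps^l$ one must impose commutativity and scalar symbols, and for $l=1$ also the prescribed value of $c$. These conditions form a linear system. Its left-hand side is independent of $c$. Its right-hand side is a homogeneous polynomial of degree $l$ in the parameters.

Let $c(0)\ne0$. A canonical transformation makes the family of Step~2 agree with the terms already found. Indeed, at each order the first discrepancy in $F_{\la^2}$ is a cocycle with scalar symbol, and at order $\eps$ this symbol is zero. It is a coboundary by Proposition~\ref{coh}. The other $F_f$ then agree by Lemma~\ref{nf}(i). So the linear system has a solution in power series.

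The system is graded by the amount by which the degree of a term of $F_{\la^n}$ exceeds $n+1$. By induction its right-hand side has only finitely many graded components. Discarding the other components of the solution leaves a polynomial solution.

The right-hand side thus lies in the image of a fixed linear map whenever $c(0)\neq0$. The same is therefore true of the coefficient of each monomial in the parameters. Choosing preimages of these coefficients completes the induction for all $c$. \qed

\subsection{The Remaining Obstruction}

Write $G_c$ for the deformation of $H^{(4)}$ given by Proposition~\ref{exist}.

\begin{prop}\label{obs}
Let $(H,G)$ be a commuting pair of deformations of $(H^{(3)},H^{(4)})$ which agrees with $(H_c,G_c)$ modulo $\eps^l$. Suppose the $\eps^l$ term of $H-H_c$ has symbol $\gamma(\la)\Pi\p^d$, where $d=2l$. Then $\gamma=0$.
\end{prop}

\pf Suppose $\gamma\neq0$. Substitute $U\mapsto U+\la_0e$, replace $G$ by $G-3\la_0H$, and discard the multiples of $H^{(1)}$ and $H^{(2)}$ that appear. Do the same to $(H_c,G_c)$. This shifts the arguments of $c$ and $\gamma$. So one may assume that $\gamma_0=\gamma(0)\neq0$, and that either $c_0=c(0)\ne0$ or $c=0$. Put $d_0=2$ in the first case and $d_0=d$ in the second.

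Suppress $\eps$, and give a term of bidegree $(M,d')$ the weight $d_0M+d'$. Let $(\phi_0,\psi_0)$ and $(\phi_1,\psi_1)$ be the pairs (\ref{pair}) for $C_0=c_0\p^2$ and $C_1=\gamma_0\Pi\p^d$. Put $\eta=1$ if $d=d_0$, and $\eta=0$ otherwise.

The part of $H$ of least weight is $H^{(3)}+\phi_0+\eta\phi_1$, and that of $H-H_c$ is $\phi_1$. By Lemma~\ref{nf}(i), $G_c$ has no terms of weight below $4d_0$. Its part of that weight is $H^{(4)}+\psi_0+\chi_0$, with $\chi_0$ quadratic. Now consider
\[
X_H(G-G_c)+X_{H-H_c}G_c=0\,.
\]
The same lemma shows that $G-G_c$ has no terms of weight below $3d_0+d$. Its part of that weight is a cubic functional plus a quadratic functional $\chi$.

Take the lowest weight in the displayed equation. The quartic terms identify the cubic functional as $\psi_1$. The cubic terms give
\begin{equation}
X\chi+X_{\phi_0}\psi_1+X_{\phi_1}\psi_0+\eta X_{\phi_1}\psi_1=0\,. \label{cubic}
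\end{equation}
For a pair (\ref{pair}) with any self-adjoint constant coefficient operator $C$,
\[
X_\phi\psi=\tfrac34\int\big(\langle U^2,\p C^2U\rangle-\langle U_x,(CU)^2\rangle\big)\,dx\,.
\]
After polarization, (\ref{cubic}) therefore has the form
\begin{equation}
\int\langle U_x,\,2\,C_0U\circ C_1U+\eta\,(C_1U)^2\rangle\,dx=\int\langle U^2,\p^sNU\rangle\,dx\,, \label{final}
\end{equation}
where $N$ is a constant symmetric operator and $s=d+d_0+1\ge5$ is odd. By Lemma~\ref{nf}(i), $N$ is unique, so it commutes with the automorphisms of $\F$. By (A4), $N=\alpha\Pi+\beta(1-\Pi)$.

Choose $v$ orthogonal to $e$ with $\langle v,v\rangle=1$. Evaluate (\ref{final}) trilinearly on $(e,v,v)$, with wave numbers satisfying $k_1+k_2+k_3=0$. This gives
\[
-c_0\gamma_0\,k_1^{d+1}k_2k_3=\alpha k_1^s+\beta(k_2^s+k_3^s)\,.
\]
For fixed $k_1\neq0$, the polynomial $k_2^s+k_3^s$ has degree $s-1\ge4$ in $k_2$, while the left side is at most quadratic. So $\beta=0$, and then $c_0\gamma_0=\alpha=0$.

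Hence $c=0$, $\eta=1$ and $N=0$. Evaluation on $(e,e,e)$ now gives
\[
\gamma_0^2\,(k_1k_2^dk_3^d+k_2k_3^dk_1^d+k_3k_1^dk_2^d)=0\,.
\]
At $(1,1,-2)$ this reads $\gamma_0^2(2^{d+1}-2)=0$, a contradiction. \qed

\noindent{\bf Proof of Theorem \ref{main}} Proposition~\ref{exist} shows that (c) implies (b), and (b) clearly implies (a).

Assume (a), and let $G$ be the deformation of $H^{(4)}$. At order $\eps^0$ the second variations of $H^{(3)}$ and $H^{(4)}$ commute, by (\ref{comm}). This says that $[L_U,L_{U^2}]=0$, so $\F$ is Jordan, as in [St2].

The $\eps$ term of $H$ is a cocycle, with symbol $(c+\gamma\Pi)\p^2$. This defines $c$. Suppose that $H$ agrees with $H_c$ modulo $\eps^l$, as it does for $l=1$. By Lemma~\ref{nf}(i), $G$ agrees with $G_c$ modulo $\eps^l$.

The $\eps^l$ term of $H-H_c$ is a cocycle. By Proposition~\ref{coh}(i) and the choice of $c$, its symbol is a multiple of $\Pi\p^{2l}$. This symbol vanishes by Proposition~\ref{obs}. By Proposition~\ref{coh}(ii), a canonical transformation of order $\eps^l$ makes $H$ agree with $H_c$ modulo $\eps^{l+1}$. The composition of these transformations converges as a series in $\eps$, which proves (c).

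Scalar symbols are invariant under canonical transformations, so distinct polynomials $c$ give inequivalent Hamiltonians. \qed

\section{Comments}

The integrability of (\ref{kdv}) over a Jordan algebra is due to Svinolupov [Sv]. De Sole, Kac and Valeri [DKV] later obtained it from a Drinfeld--Sokolov hierarchy. In these papers, as in [St2], the dispersion is fixed in advance, which corresponds to constant $c$. Strachan [St2] asked which hydrodynamic systems can be deformed, and suggested a cohomological treatment. For (\ref{hopf}), Theorem~\ref{main} and Proposition~\ref{coh} supply both.

The established classification results concern other classes of systems. Semisimple bi-Hamiltonian deformations are classified by central invariants, one function for each component [DLZ, CPS]. System (\ref{hopf}) has linearly degenerate characteristics, and in general it has no Riemann invariants [F, St1]. Here a single function suffices, and no second bracket is assumed.

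The hypothesis $\dim\F>1$ is essential. For a scalar field a second arbitrary function appears at four derivatives [D], and the Hodge hierarchies give infinitely many Galilean invariant parameters [DLYZ, BR]. Hern\'andez Iglesias [H] has recently proved that these exhaust the tau-symmetric scalar deformations with non-zero dispersion. Theorem~\ref{main} shows that none of the additional parameters survives over a simple non-associative algebra. It also covers zero dispersion.

Several of the tools are borrowed. Lemmas~\ref{nf} and \ref{elem}(i) adapt the scalar normal form and leading term arguments of [LZ, DLYZ]. Comparison of two deformations by KdV weight is also used in [H]. Equation (\ref{boost}) is the boost deformation known from spin chains [BBL]. It is an infinitesimal form of the linear reciprocal transformations studied in [XZ, LWZ].

The results are formal in $\eps$. They concern polynomial densities with an even number of derivatives, as in [St2]. Perturbations of odd differential degree and algebras that are not simple have not been treated.

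\section*{Appendix}

A simple complex Jordan algebra is the complexification of a simple Euclidean one. Facts (A1)--(A3) are standard [FK].

\medskip\noindent(A1) There is a frame of orthogonal primitive idempotents with $e_1+\cdots+e_r=e$, and $r\ge2$ when $\dim\F>1$. It gives an orthogonal decomposition $\F=\bigoplus_{i\le j}\F_{ij}$, with $\F_{ii}={\mathbb C}e_i$ and all $\F_{ij}\ne0$. At $U=\sum\la_ie_i$, the derivative of $U^n$ acts on $\F_{ij}$ as the divided difference of $z^n$ at $\la_i,\la_j$. The elements that are diagonal in some frame are dense.

\medskip\noindent(A2) An operator commuting with every $L_a$ is scalar. The form $\langle\,,\rangle$ is therefore a multiple of the trace form. It is invariant under automorphisms, and $\langle e,e\rangle\neq0$.

\medskip\noindent(A3) Every derivation $\Xi$ satisfies
\[
\Xi\sum_i\la_ie_i=\sum_{i<j}(\la_i-\la_j)(\Xi e_i)_{ij}\,.
\]
For $a\in\F_{ij}$ with $i<j$, the derivation $\Xi_a=4[L_a,L_{e_i}]$ sends $e_i$ to $a$ and $e_j$ to $-a$, and kills the other idempotents. Extend $\Xi_\theta$ linearly in $\theta$. The elements $a$ with $a^2=e_i+e_j$ span $\F_{ij}$, and for them
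\[
\exp(\vartheta\,\Xi_a)(e_i-e_j)=(e_i-e_j)\cos2\vartheta+a\sin2\vartheta\,.
\]

\medskip\noindent(A4) A symmetric operator commuting with all derivations is a combination of $1$ and $\Pi$. Indeed, by (A3) its quadratic form is permutation invariant on a frame. There it is a combination of $\langle U,U\rangle$ and $m^2$. The elements $\exp(\Xi_\theta)\sum\la_ie_i$ contain an open set, so the same holds everywhere.

\medskip\noindent(A5) Each $H^{(n)}$ has a deformation conserved by (\ref{kdv}), whose $\eps^l$ term has degree $n-l$ [St2]. A short verification is as follows. Rescale (\ref{kdv}) to $u_t+u_{xxx}+6u\circ u_x=0$. Let $w=z^{1/2}e+\cdots$ be the formal solution of $w_x+w^2+u=ze$. Then
\[
w_t=\p\big(u_x-4zw-2u\circ w\big)-4[L_u,L_w]w\,.
\]
In an associative algebra this follows by putting $w=\Psi_x\Psi^{-1}$ in the Lax pair
\[
\Psi_{xx}=(z-u)\Psi\,,\qquad\Psi_t=u_x\Psi-(4z+2u)\Psi_x\,.
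\]
In general, one must check that the right-hand side $W$ solves $W_x+2w\circ W=u_{xxx}+6u\circ u_x$, which has a unique formal solution. This is an identity of degree at most five in $w$ and its derivatives. Identities of degree at most seven which hold in all special Jordan algebras hold in all Jordan algebras [G].

Since $[L_u,L_w]w$ has zero trace, $\int\tr w\,dx$ is conserved. Its derivative-free part is $\int\tr(ze-u)^{1/2}dx$. The coefficients of the powers of $z$ give the required functionals.

\section*{Bibliography}

\begin{itemize}
\item[{[BBL]}] Bargheer, T., Beisert, N. and Loebbert, F., {\sl Long-range deformations for integrable spin chains}, J. Phys. A {\bf 42} (2009) 285205.
\item[{[BR]}] Buryak, A. and Rossi, P., {\sl Deformations of the Riemann hierarchy and the geometry of $\overline{\cal M}_{g,n}$}, preprint (2025).
\item[{[CPS]}] Carlet, G., Posthuma, H. and Shadrin, S., {\sl Deformations of semisimple Poisson pencils of hydrodynamic type are unobstructed}, arXiv:1501.04295.
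\item[{[D]}] Dubrovin, B., {\sl On Hamiltonian perturbations of hyperbolic systems of conservation laws, II}, math-ph/0510032.
\item[{[DKV]}] De Sole, A., Kac, V.G. and Valeri, D., {\sl Classical W-algebras and generalized Drinfeld--Sokolov hierarchies for minimal and short nilpotents}, arXiv:1306.1684; {\sl Integrability of Dirac reduced bi-Hamiltonian equations}, arXiv:1401.6006.
\item[{[DLYZ]}] Dubrovin, B., Liu, S.-Q., Yang, D. and Zhang, Y., {\sl Hodge integrals and tau-symmetric integrable hierarchies of Hamiltonian evolutionary PDEs}, Adv. Math. {\bf 293} (2016) 382--435.
\item[{[DLZ]}] Dubrovin, B., Liu, S.-Q. and Zhang, Y., {\sl On Hamiltonian perturbations of hyperbolic systems of conservation laws, I}, Comm. Pure Appl. Math. {\bf 59} (2006) 559--615.
\item[{[F]}] Ferapontov, E.V., {\sl On the matrix Hopf equation and integrable Hamiltonian systems of hydrodynamic type, which do not possess Riemann invariants}, Phys. Lett. A {\bf 179} (1993) 391--397.
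\item[{[FK]}] Faraut, J. and Kor\'anyi, A., {\sl Analysis on Symmetric Cones} (Oxford University Press, 1994).
\item[{[G]}] Glennie, C.M., {\sl Some identities valid in special Jordan algebras but not valid in all Jordan algebras}, Pacific J. Math. {\bf 16} (1966) 47--59.
\item[{[H]}] Hern\'andez Iglesias, F., {\sl A proof of the Hodge universality conjecture at nonzero dispersion}, arXiv:2609.11469.
\item[{[LWZ]}] Liu, S.-Q., Wang, Z. and Zhang, Y., {\sl Variational bihamiltonian cohomologies and integrable hierarchies III: linear reciprocal transformations}, arXiv:2305.10851.
\item[{[LZ]}] Liu, S.-Q. and Zhang, Y., {\sl On quasi-triviality and integrability of a class of scalar evolutionary PDEs}, J. Geom. Phys. {\bf 57} (2006) 101--119.
\item[{[St1]}] Strachan, I.A.B., {\sl Jordan manifolds and dispersionless KdV equations}, nlin/0010058.
\item[{[St2]}] Strachan, I.A.B., {\sl Deformations of dispersionless KdV hierarchies}, nlin/0010016.
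\item[{[Sv]}] Svinolupov, S.I., {\sl Jordan algebras and generalized Korteweg--de Vries equations}, Theor. Math. Phys. {\bf 87} (1991) 611--620.
\item[{[XZ]}] Xue, T. and Zhang, Y., {\sl Bihamiltonian systems of hydrodynamic type and reciprocal transformations}, math/0510250.
\end{itemize}

\end{document}
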